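\documentclass{amsart}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Ho}{\operatorname{H}}

\begin{document}

\title[Poincar\'e duality models from one square-zero extension]
{Poincar\'e duality models\\ from a single square-zero extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55P62, 55M05, 57P10}
\keywords{Poincar\'e duality, commutative differential graded algebra,
square-zero extension.}

\begin{abstract}
We give a short proof of the theorem of Lambrechts and Stanley that
Poincar\'e duality on the simply-connected cohomology of a commutative
differential graded algebra can be realized on a simply-connected model.
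The model is a quotient of one explicit square-zero extension. The argument
uses only linear algebra, and it is the same in every dimension and over
every field.
\end{abstract}

\maketitle

\section{Introduction}

In Sullivan's approach to rational homotopy theory \cite{Sul}, a
simply-connected space of finite type is described by a commutative
differential graded algebra, or CDGA. This algebra is determined only up to
\emph{weak equivalence}, that is, up to zig-zags of
\emph{quasi-isomorphisms}, the CDGA morphisms which are bijective on
cohomology. For a closed manifold the cohomology satisfies Poincar\'e duality,
and one would like to choose the algebra so that it does too. Lambrechts and
Stanley showed that this is always possible, confirming a conjecture of
Halperin. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{LS}}]\label{thm-main}
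Let $(A,d)$ be a CDGA over an arbitrary field $\Bk$. If $\Ho^*(A,d)$ is a
simply-connected Poincar\'e duality algebra of dimension $n$, then $(A,d)$ is
weakly equivalent to a CDGA $(A',d')$ whose underlying algebra is a
simply-connected Poincar\'e duality algebra of dimension $n$.
\end{thm}

The proof in \cite{LS} enlarges the algebra until the radical of the
Poincar\'e pairing, called there the ideal of \emph{orphans}, is acyclic, and
then divides by this ideal. We keep that plan. In \cite{LS} the cohomology of
the orphans is removed one degree at a time. The inductive step has three
cases, infinite families of auxiliary generators are needed in positive
characteristic, and dimensions $n\leq6$ are referred to a formality theorem
\cite{NM}.

A second proof is due to H\'ajek \cite{H1}. He extends the algebra, again
degree by degree, until it has a Hodge decomposition; the orphans are then
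acyclic by a result of Fiorenza, Kawai, L\^e and Schwachh\"ofer \cite{FKLS}.
The simplest version of this argument that we know, and the work closest to
ours, is \cite[Proposition 2.1 and Remark 2.2]{H2}. There each step freely
adjoins acyclic pairs dual to a complement of the cocycles in one degree,
extends the orientation so that it vanishes on products of new generators, and
corrects the complement to make it orthogonal to itself. The middle degree
needs its own correction, which involves division by $2$, and auxiliary
generators are still used in positive characteristic. In characteristic $2$ an
extension with a Hodge decomposition need not exist \cite[Remark 2.3]{H2}, so
that method does not reach all of Theorem \ref{thm-main}.

The generators that we adjoin, and the formula for the orientation, are
essentially those of \cite{H2}. We make two changes. First, the new generators
multiply to zero, so that the extension is a quasi-isomorphism over any field.
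(Square-zero extensions by a dual are a classical device; see \cite{MSZ} for
the extension of a CDGA by its whole dual, which changes the cohomology.)
Second, we replace Hodge decompositions by a criterion,
Proposition \ref{prop-criterion}, which identifies the orphans by a count of
degrees. This lets us adjoin all the generators at once. The succession of
extensions, the corrections, the auxiliary generators and the separate cases
all disappear. We use neither Sullivan models nor formality theorems, and the
proof does not depend on any result of the papers cited.

\subsection{Applications}
Theorem \ref{thm-main} is used to build models of configuration spaces
\cite{CW,Idrissi} and in string topology \cite{CHV,FT}. For computations it
helps to know the model explicitly, and Proposition \ref{prop-model} gives its
underlying complex and its dimension in advance. In the last section, which is
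not needed for the theorem, we show that the same extension also yields the
Poincar\'e duality quotients obtained in \cite{H1,H2} for algebras with
elements of degree one, with no restriction on the characteristic.

\subsection{Idea of proof}
After passing to a subalgebra, $A$ is simply-connected and of finite type. In
degrees $\leq n/2$ it agrees with a subcomplex $\Ha\oplus E$, where $\Ha$
represents the cohomology and $E$ is acyclic. We adjoin the dual $W$ of $E$ by
forming
\[
\hat A=(\Bk\oplus W)\otimes A,\qquad W\cdot W=0 ,
\]
and we let $W$ pair with $E$ by evaluation. Whatever the pairing on $E$ was,
the pairing on $S=\Ha\oplus E\oplus W$ is non-degenerate. Hence
$\hat A=S\oplus S^\perp$, and $S^\perp$ is acyclic. Because $A^1=0$, the
complex $S^\perp$ lies above degree $n/2$, so it is orthogonal to itself as
well as to $S$. It is therefore the ideal of orphans, and
$A'=\hat A/S^\perp$ is the model we want.

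\section{Terminology and splittings}\label{sec-term}

Everything is over a field $\Bk$, and subspaces of graded spaces are graded. A
CDGA is a unital, non-negatively graded algebra with a differential of degree
$+1$ satisfying the Leibniz rule, in which $ab=(-1)^{|a||b|}ba$ and elements of
odd degree have square zero. A graded algebra $A$ is \emph{connected} if
$A^0=\Bk$, \emph{simply-connected} if moreover $A^1=0$, and of \emph{finite
type} if each $A^i$ is finite-dimensional. We write $A^+$ for the part of
positive degree.

\begin{defin}
An \emph{orientation} of dimension $n$ on a CDGA $A$ is a linear form
$\epsilon\colon A\to\Bk$ which vanishes on $dA$ and on $A^i$ for $i\neq n$, but
not on all cocycles. Its \emph{pairing} is $\langle a,b\rangle=\epsilon(ab)$.
A \emph{differential Poincar\'e duality algebra} of dimension $n$ is a
connected finite-dimensional CDGA with such an orientation whose pairing is
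non-degenerate. Taking $d=0$ defines a \emph{Poincar\'e duality algebra}.
\end{defin}

The pairing of any orientation is graded symmetric and satisfies
\begin{equation}\label{equ-pairing}
\langle ab,c\rangle=\langle a,bc\rangle,\qquad
\langle da,b\rangle=-(-1)^{|a|}\langle a,db\rangle .
\end{equation}

A \emph{splitting} of a CDGA $A$ is a choice of a complement $\Ha$ of $dA$ in
$\ker d$ and of a complement $C$ of $\ker d$ in $A$. It gives
\begin{equation}\label{equ-split}
A=\Ha\oplus C\oplus dC,\qquad \Ha\cong\Ho^*(A),\qquad
d\colon C\stackrel{\cong}{\longrightarrow}dC=dA .
\end{equation}
No orthogonality is required of these summands.

Suppose that $\Ho^*(A)$ is a Poincar\'e duality algebra of dimension $n$.
Transport its orientation to $\Ha$ and extend it by zero on $C\oplus dC$. The
result is an orientation $\epsilon$ of $A$ whose value on a cocycle is the
orientation of its class. In particular its pairing is non-degenerate on $\Ha$.

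\section{The orphans as an orthogonal complement}

Let $B$ be a CDGA with an orientation $\epsilon$ of dimension $n$. For a
subspace $S\subset B$ put $S^\perp=\{b\in B:\langle b,S\rangle=0\}$. Following
\cite{LS}, we call the elements of $\Or=B^\perp$ \emph{orphans}. They form an
ideal, by the first identity in \eqref{equ-pairing}.

\begin{prop}\label{prop-criterion}
Assume that $B$ is connected and has a finite-dimensional subcomplex $S$ such
that
\begin{itemize}
\item[(a)] the inclusion $S\subset B$ induces an isomorphism in cohomology;
\item[(b)] the pairing is non-degenerate on $S$;
\item[(c)] $B^i\subset S$ for all $i\leq n/2$.
\end{itemize}
Then $\Or=S^\perp$, this is an acyclic differential ideal, and $B/\Or$ is a
differential Poincar\'e duality algebra of dimension $n$, isomorphic to $S$ as
a complex.
\end{prop}

\begin{proof}
By the second identity in \eqref{equ-pairing}, $S^\perp$ is a subcomplex. Since
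$S$ is finite-dimensional, (b) gives $B=S\oplus S^\perp$, and then (a) shows
that $S^\perp$ is acyclic. By (c), $S^\perp$ is concentrated in degrees $>n/2$.
A product of two of its elements lies in degrees $>n$, so
\begin{equation}\label{equ-isotropic}
\langle S^\perp,S^\perp\rangle=0 .
\end{equation}
Thus $S^\perp$ is orthogonal to $S\oplus S^\perp=B$, which means that
$S^\perp\subset\Or$. The opposite inclusion is obvious. Hence $\Or=S^\perp$ is
both an ideal and an acyclic subcomplex.

The orientation descends to the CDGA $B/\Or$ because
$\epsilon(b)=\langle b,1\rangle$. The projection $S\to B/\Or$ is an isomorphism
of complexes which preserves the pairings, so the pairing of $B/\Or$ is
non-degenerate by (b).
\end{proof}

\section{A square-zero extension of an oriented CDGA}\label{sec-ext}

We now construct an extension to which Proposition \ref{prop-criterion}
applies. Throughout this section $\Ho^*(A)$ is a Poincar\'e duality algebra of
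dimension $n$, and
\begin{equation}\label{equ-hyp}
A\text{ is of finite type},\qquad A^0=\Bk,\qquad A^1=0,\qquad d(A^2)=0 .
\end{equation}
Choose a splitting \eqref{equ-split}, and let $\epsilon$ be the orientation
attached to it in Section \ref{sec-term}. Set
\[
E=C^{\leq n/2}\oplus d(C^{\leq n/2}).
\]
This is a finite-dimensional acyclic subcomplex of $A$. The projection
$\pi\colon A\to E$ along the subcomplex
$\Ha\oplus C^{>n/2}\oplus d(C^{>n/2})$ commutes with $d$. Let $W$ be the
shifted dual of $E$:
\[
W^i=\hom(E^{n-i},\Bk),\qquad (dw)(e)=-(-1)^{|w|}w(de).
\]
We regard $w\in W^i$ as a linear form on $E$ which vanishes outside degree
$n-i$. The complex $W$ is acyclic because $E$ is. Since $E$ lies in degrees
$\leq n/2+1$,
\begin{equation}\label{equ-degW}
W\text{ lies in degrees }\geq n/2-1 .
\end{equation}
Also $W$ lies in degrees $\geq2$: we have $C^{\leq2}=0$ by \eqref{equ-hyp}, so
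$W\neq0$ forces $n\geq6$.

Make $\Bk\oplus W$ a CDGA by declaring $W\cdot W=0$, and form the tensor product
of CDGAs
\[
\hat A=(\Bk\oplus W)\otimes A=A\oplus(W\otimes A).
\]
It is simply-connected, and $W\otimes A$ is an ideal of square zero. We
identify $W$ with $W\otimes1$. Define a linear form $\hat\epsilon$ on $\hat A$ by
\[
\hat\epsilon(a)=\epsilon(a),\qquad
\hat\epsilon(w\otimes a)=w(\pi a)\qquad(a\in A,\ w\in W).
\]

\begin{lemma}\label{lemma-ori}
The inclusion $A\subset\hat A$ is a quasi-isomorphism, and $\hat\epsilon$ is an
orientation of dimension $n$.
\end{lemma}

\begin{proof}
Over a field, the tensor product of the acyclic complex $W$ with any complex is
acyclic. This proves the first claim. The form $\hat\epsilon$ extends
$\epsilon$ and vanishes outside degree $n$. Finally
\[
\hat\epsilon\bigl(d(w\otimes a)\bigr)=(dw)(\pi a)+(-1)^{|w|}w(\pi da)
=(-1)^{|w|}w(\pi da-d\pi a)=0 .\qedhere
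\]
\end{proof}

\begin{lemma}\label{lemma-S}
The finite-dimensional subcomplex $S=\Ha\oplus E\oplus W$ of $\hat A$ satisfies
conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Proposition \ref{prop-criterion}.
\end{lemma}

\begin{proof}
(a) The inclusion $\Ha\subset S$ induces an isomorphism in cohomology because
$E$ and $W$ are acyclic. So does $\Ha\subset\hat A$, by Lemma \ref{lemma-ori}.

(b) By the definitions of the product and of $\hat\epsilon$,
\[
\langle W,W\rangle=0,\qquad\langle W,\Ha\rangle=0,\qquad
\langle w,e\rangle=w(e)\quad(w\in W,\ e\in E).
\]
Suppose that $x+e+w\in\Ha\oplus E\oplus W$ is orthogonal to $S$. Pairing it with
$W$ gives $e=0$. Pairing it next with $\Ha$ gives $x=0$, since the pairing is
non-degenerate on $\Ha$. Pairing it last with $E$ gives $w=0$.

(c) We have
\[
\hat A=S\oplus C^{>n/2}\oplus d(C^{>n/2})\oplus(W\otimes A^+).
\]
By \eqref{equ-degW} and $A^1=0$, the last summand lies in degrees
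$\geq(n/2-1)+2$. Hence every summand other than $S$ lies in degrees $>n/2$.
\end{proof}

\begin{prop}\label{prop-model}
The quotient $A'=\hat A/S^\perp$ is a simply-connected differential Poincar\'e
duality algebra of dimension $n$, and the composite $A\to\hat A\to A'$ is a
quasi-isomorphism. As a complex $A'\cong\Ha\oplus E\oplus W$, so that
\[
\dim_\Bk A'=\dim_\Bk\Ho^*(A)+4\dim_\Bk d(A^{\leq n/2}).
\]
\end{prop}

\begin{proof}
Combine Lemmas \ref{lemma-ori} and \ref{lemma-S} with Proposition
\ref{prop-criterion}. The projection $\hat A\to A'$ is a quasi-isomorphism
because its kernel is acyclic, and $A'$ is simply-connected because $\hat A$ is.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

It remains to arrange \eqref{equ-hyp}. This is usually done by taking a minimal
Sullivan model. To have a complete argument over every field we use instead the
small algebra of \cite[Section 3]{FKLS}, and we include the proof.

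\begin{lemma}\label{lemma-small}
A CDGA $A$ whose cohomology is simply-connected and of finite type has a
sub-CDGA $R$ satisfying \eqref{equ-hyp} for which $R\subset A$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose a splitting \eqref{equ-split}. Let $h\colon A\to A$ be the inverse of
$d\colon C\to dC$ on $dC$, and zero on $\Ha\oplus C$. Then $h^2=0$, and
$a-dha-hda\in\Ha$ for all $a\in A$. Put $R^0=\Bk\cdot1$, $R^1=0$, and for
$i\geq2$
\[
R^i=\Ha^i+D^i+h(D^{i+1}),\qquad\text{where }\
D^j=\sum_{p=2}^{j-2}R^p\cdot R^{j-p}.
\]
The spaces $D^i$ and $D^{i+1}$ involve only the $R^p$ with $p<i$. So this
defines a subalgebra $R$ of finite type. It contains $\Ha$, it is stable under
$h$, and $R^2=\Ha^2$.

If $d(R^p)\subset R$ for $p<i$, the Leibniz rule gives $d(D^i)\subset D^{i+1}$
and $d(D^{i+1})\subset D^{i+2}$. For $a\in D^{i+1}$ we then have
$dha\in a-hda+\Ha^{i+1}\subset R^{i+1}$. Hence $d(R^i)\subset R$, and by
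induction $R$ is a sub-CDGA.

The map $\Ho^*(R)\to\Ho^*(A)$ is surjective since $\Ha\subset R$. It is
injective since any $a\in R\cap dA$ equals $dha$, with $ha\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $R\subset A$ as in Lemma \ref{lemma-small} and apply Proposition
\ref{prop-model} to $R$. We obtain quasi-isomorphisms
\[
A\stackrel{\simeq}{\longleftarrow}R\stackrel{\simeq}{\longrightarrow}A'
\]
with $A'$ a simply-connected differential Poincar\'e duality algebra of
dimension $n$.
\end{proof}

\section{Algebras with elements of degree one}

The extension of Section \ref{sec-ext} often works when $A^1\neq0$. For odd $n$
the next statement is a consequence of \cite[Theorem 1.2]{H1}. For even $n$ it
is a variant, valid also in characteristic $2$, of the consequence of
\cite[Proposition 2.1]{H2} which is used there to settle the uniqueness
conjecture of \cite{LS} in characteristic zero. The hypothesis on the splitting
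is adapted from that proposition.

\begin{prop}
Let $A$ be a connected CDGA of finite type whose cohomology is a Poincar\'e
duality algebra of dimension $n\geq3$. If $n=2m$ is even, assume that $A$ has a
splitting with $A^1\cdot\Ha^m\subset\Ha\oplus C$. Then there is a
quasi-isomorphism from $A$ to a differential Poincar\'e duality algebra of
dimension $n$.
\end{prop}

\begin{proof}
Construct $\hat A$, $\hat\epsilon$ and $S$ as in Section \ref{sec-ext}, using
the given splitting if $n$ is even. By \eqref{equ-degW} the complex $W$ lies in
positive degrees, so $\hat A$ is a connected CDGA. The proofs of Lemma
\ref{lemma-ori} and of parts (a) and (b) of Lemma \ref{lemma-S} are unchanged.
In Proposition \ref{prop-criterion}, condition (c) served only to obtain
\eqref{equ-isotropic}, so it suffices to check that equation.

Now $W\otimes A^+$ lies in degrees $\geq n/2$, hence so does
$S^\perp\cong\hat A/S$. This proves \eqref{equ-isotropic} when $n$ is odd. Let
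$n=2m$, and write an element of $S^\perp$ of degree $m$ as $x+e+z$ with
\[
x\in\Ha^m,\qquad e\in E^m,\qquad z\in W^m\oplus(W^{m-1}\otimes A^1).
\]
Pairing with $W$ gives $e=0$. The hypothesis implies $\pi(A^1\cdot\Ha^m)=0$, so
$\langle z,\Ha\rangle=0$, and pairing with $\Ha$ gives $x=0$. Thus the part of
$S^\perp$ of degree $m$ is contained in the square-zero ideal $W\otimes A$, and
\eqref{equ-isotropic} follows.
\end{proof}

\end{document}
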